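# Higher Betti numbers and the Kato condition – counterexamples via slowly varying cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Gromov's bound on Betti numbers fails when the lower bound on sectional curvature is relaxed to a Kato condition. In every dimension $n\ge4$ we construct closed simply connected manifolds with $b_2,\dots,b_{n-2}$ arbitrarily large. Each carries metrics of positive Ricci curvature for which both the diameter and the Kato constant of the negative part of the sectional curvature are arbitrarily small. Hence the semigroup bounds known for the first Betti number have no sectional curvature analogue in these degrees.

## 1 Introduction

This paper asks whether the Betti numbers of a closed Riemannian $n$-manifold $M$ stay bounded if its sectional curvature is nonnegative up to an error that is small in the Kato sense. The answer is no, in every degree $2\le p\le n-2$.

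Let $\Delta\ge0$ be the Laplace–Beltrami operator, $\kappa(x)$ the smallest sectional curvature at $x$, and $\kappa_-=\max\{-\kappa,0\}$. As in [HRS, RS], the Kato constant of a function $V\ge0$ is
$$k_T(V):=\int_0^T\|e^{-t\Delta}V\|_\infty\,dt .$$
It dominates the other customary version, $\|\int_0^Te^{-t\Delta}V\,dt\|_\infty$.

Our point of departure is the work of Hansmann, Rose and Stollmann [HRS], who bound $b_1(M)$ through Schatten norms of semigroup differences. It belongs to a programme in which pointwise curvature bounds are replaced by integral or Kato bounds. For Ricci curvature this has been very successful, see [RS, CMT]. In particular, by Carron [Ca] and Rose [Ro], $b_1(M)\le C(n)$ if $\operatorname{diam}M\le1$ and $k_1(\kappa_-)$ is small. By duality on the orientation cover, the same holds for $b_{n-1}$.

In the remaining degrees Bochner's method requires control of the curvature operator [Be]. Gromov's theorem [Gr], on the other hand, bounds all Betti numbers in terms of $n$ and $\|\kappa_-\|_\infty\operatorname{diam}(M)^2$. It is natural to expect a Kato version of that theorem as well.

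Our main result, Theorem 3.1 together with Corollary 3.2, refutes this. *For every $n\ge4$ and every nonempty compact polyhedron $K\subset\mathbb R^{n-3}$ there is a closed simply connected $n$-manifold $M$ which retracts onto the double suspension of $K$ and carries, for every $\varepsilon>0$, a metric with*
$$\operatorname{Ric}>0,\qquad \operatorname{diam}M\le\varepsilon,\qquad \int_0^1\|e^{-t\Delta}\kappa_-\|_\infty\,dt\le\varepsilon. \tag{1}$$
In dimension four, every connected sum of copies of $S^2\times S^2$ and $\pm\mathbb{CP}^2$ carries such metrics.

This also restricts the possible analytic proofs of Gromov's theorem. For $p=1$, domination of semigroups gives an inequality
$$b_p(M)\le C(n)\operatorname{tr}e^{-t(\Delta+\alpha(n)\kappa)}. \tag{2}$$
If (2) held for all $p$, Gromov's theorem over $\mathbb R$ would follow. By Corollary 3.3 it is false for $2\le p\le n-2$, whatever the constants.

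To our knowledge these are the first such examples. Positive Ricci curvature alone is known to allow large Betti numbers [SY, Pe], also with torus symmetry [BM]. So does a bound on the $L^q$-norm of the curvature without a smallness assumption [Ga]; see [PSW] for positive results under integral bounds. The new point is the last inequality in (1).

The mechanism is as follows. In nonnegative curvature, the rescaled cross-sections of a conical region can only shrink as one moves outwards. We lengthen them instead, by stretching at rate $1/w$ in a band of width $w$ near a pole. Meanwhile we shrink the transverse direction, so that the band carries only a fraction $w^{3/2}$ of the area. The heat semigroup sees the average stretching, which is of order $\sqrt w$. A sharp cone point can thus be hidden inside a very blunt one at arbitrarily small cost. The sharp points then become fixed points of a circle action, and these create homology.

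## 2 Kato estimates, slowly varying cones and short circle orbits

Throughout, $\chi$ is a smooth nondecreasing function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We begin with the analytic ingredient.

**Proposition 2.1.** *Let $M$ be a closed $n$-manifold with $\operatorname{Ric}\ge0$, and let $d$ be the distance from a closed submanifold. Assume that $d^2$ is smooth on $\{d\le2R\}$ and that $\frac54\le-d\,\Delta d\le3n$ on $\{0<d\le2R\}$. Put $I_\ell:=\ell^{-2}1_{\{d\le\ell\}}$. Then there is $C=C(n,R)$ such that for all $\ell>0$:*

*(i) $k_1(I_\ell)\le C$.*

*(ii) If $0<w<1$ and $V,u$ are smooth functions with*
$$0\le V\le w^{-1}I_\ell,\qquad V\le\Delta u+\sqrt w\,I_\ell,\qquad |u|\le\sqrt w,$$
*then $k_1(V)\le Cw^{1/8}$.*

*Proof.* Let $\omega(t):=\min\{t/\ell^2,(\ell^2/t)^{1/8}\}\le1$. We claim that
$$t\|e^{-t\Delta}I_\ell\|_\infty\le C\omega(t)\qquad(0<t\le1).\tag{3}$$
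Only the case $\ell\le R$, $t\ge\ell^2$ needs an argument. The function
$$\Gamma:=(t+\ell^2)^{-9/8}\exp\Big(-\frac{d^2}{4(t+\ell^2)}\Big)$$
satisfies $(\partial_t+\Delta)\Gamma=\partial_d\Gamma\cdot(\frac5{4d}+\Delta d)\ge0$ for $d\le2R$. On $\{R\le d\le2R\}$, both $\Gamma$ and $\partial_d\Gamma$ are bounded in terms of $R$. So $(1-\chi(d/R))\Gamma+Ct$ is a supersolution of the heat equation on $M$. Its initial value is at least $e^{-1/4}\ell^{-1/4}I_\ell$, and the maximum principle gives (3). Integration against $dt/t$ proves (i).

The Li–Yau inequality [LY] gives $\Delta v\le\frac n{2t}v$ for positive solutions $v$ of the heat equation. Taking $v=e^{-t\Delta}(u+2\sqrt w)$, we get $te^{-t\Delta}\Delta u\le C\sqrt w$. Together with (3), the two upper bounds on $V$ yield
$$t\|e^{-t\Delta}V\|_\infty\le C\min\{\omega/w,\sqrt w\}\le Cw^{1/8}\omega^{1/4}.$$
This proves (ii). ∎

We will use a regularized minimum $H:(0,\infty)^2\to(0,\infty)$. It is smooth, concave, homogeneous of degree one and nondecreasing in each variable. It satisfies $H\le\min$, with equality when one argument is at least twice the other. For positive functions $f_1,f_2$, concavity gives, with $H=H(f_1,f_2)$,
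$$\frac{dH}{H}=\mu\frac{df_1}{f_1}+(1-\mu)\frac{df_2}{f_2},\qquad \frac{\nabla^2H}{H}\le\mu\frac{\nabla^2f_1}{f_1}+(1-\mu)\frac{\nabla^2f_2}{f_2},\tag{4}$$
where $\mu=f_1\partial_1H/H\in[0,1]$. The same holds for $\sqrt{f_1f_2}$, with $\mu=\frac12$.

Fix coprime integers $m_0,m_1>0$ and let $G=S^1$ act on $\mathbb C^2$ with weights $(m_1,-m_0)$. We write the points of $\mathbb C^2$ as
$$r\big(\sin\tfrac{\pi s}2\,e^{i\vartheta_0},\ \cos\tfrac{\pi s}2\,e^{i\vartheta_1}\big),\qquad 0\le s\le1.\tag{5}$$
The orbifold $\Sigma=S^3/G$ has coordinates $s$ and $\theta=m_0\vartheta_0+m_1\vartheta_1$. With $\Theta_0=\pi/2$, its quotient metric is
$$h_{\rm in}=\Theta_0^2(ds^2+p_0^2d\theta^2),\qquad(\Theta_0p_0)^{-2}=\frac{m_0^2}{\sin^2(\pi s/2)}+\frac{m_1^2}{\cos^2(\pi s/2)}.$$
By O'Neill's formula its curvature is $1+3m_0^2m_1^2(m_1^2\sin^2\frac{\pi s}2+m_0^2\cos^2\frac{\pi s}2)^{-2}>1$.

In general, $\Theta^2(ds^2+P(s)^2d\theta^2)$ has curvature $-P''/(\Theta^2P)$. It is a smooth metric on $\Sigma$ if $P$ is smooth, positive on $(0,1)$, and odd about $s=0$ and $s=1$ with slopes $1/m_0$ and $-1/m_1$.

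Now fix $\Theta_1\in(\pi/2,\pi)$. Let $m(s)=m_0$ for $s<\frac12$ and $m(s)=m_1$ otherwise, and set
$$p_1:=\frac{\sin\pi s}{\pi m(s)},\qquad q:=\Big(\frac{\sin(\pi s)\cos(\Theta_1(s-\frac12))}{\pi\Theta_1}\Big)^{1/2},$$
$$h_{\rm out}:=\Theta_1^2\big(ds^2+H(p_1,\delta q)^2d\theta^2\big).$$
For small $\delta>0$ the function $p_1$ enters only near the poles, so $h_{\rm out}$ is smooth. The next result, which joins $h_{\rm in}$ to the longer metric $h_{\rm out}$, is the central step of the paper.

**Proposition 2.2.** *There is $C=C(m_0,m_1,\Theta_1)$ with the following property. Let $0<w<\frac18$ and let $\delta$ be sufficiently small. Then there are smooth families of metrics $h_\tau$ and functions $B_\tau,v_\tau$ on $\Sigma$, $0\le\tau\le1$, such that:*

*(i) $h_1=h_{\rm out}$ and $h_0=\Psi^*h_{\rm in}$, where $\Psi$ belongs to the flow of a smooth vector field $Y(s)\partial_s$ on $S^3$;*

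*(ii) $h_\tau$ has curvature $>1$;*

*(iii) $A_\tau:=\frac12h_\tau^{-1}\partial_\tau h_\tau$ has negative trace, and its eigenvalues are at most $B_\tau$;*

*(iv) $0\le B_\tau\le C/w$, $\ B_\tau\le\Delta_{h_\tau}v_\tau+C\sqrt w$ and $|v_\tau|\le C\sqrt w$.*

*Proof.* Dots denote $\tau$-derivatives. We make three smooth choices, independently of $w$ and $\delta$:

- a function $\Theta(\tau)\in(0,\Theta_1]$ with $\Theta(0)=\Theta_0$, $\Theta(1)=\Theta_1$ and $\dot\Theta<0$ on $[0,\frac12]$;
- convex combinations $p_\tau$ of $p_0$ and $p_1$, equal to $p_0$ for $\tau\le\frac14$ and to $p_1$ for $\tau\ge\frac12$;
- a function $c(\tau)\ge0$ with $c>\dot\Theta/\Theta$ everywhere and $c=0$ on $[0,\frac14]$.

Fix $L$ with $Lq\ge2p_0$, put $\Lambda=\log(L/\delta)$, and define
$$P_\tau:=H(p_\tau,Le^{-\Lambda\tau}q),\qquad\tilde h_\tau:=\Theta(\tau)^2(ds^2+P_\tau^2d\theta^2).$$
This family runs from $h_{\rm in}$ to $h_{\rm out}$. Since $q$ vanishes like a square root at the poles, $P_\tau=p_\tau$ near them. Given $s_0\in(0,w)$, for large $\Lambda$ we also have
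$$P_\tau=Le^{-\Lambda\tau}q\qquad\text{for }\tau\ge\tfrac14,\ s_0\le s\le1-s_0.\tag{6}$$
In particular the family is smooth. Our choices give $-p_\tau''/p_\tau>\Theta^2$, also in the limit at the poles. Moreover $-q''/q\ge\frac12(\pi^2+\Theta_1^2)>\Theta^2$. By (4), the curvature of $\tilde h_\tau$ exceeds $1$.

Let $\zeta(s)=w^{-1}\chi'(s/w)$ and $Y(s)=\chi(s/w)-s$, so that $Y'=\zeta-1$. The field $Y\partial_s$ vanishes linearly at both poles and is smooth on $S^3$. Let $\Psi_\tau$ be the flow of $c(\tau)Y\partial_s$ with $\Psi_1=\mathrm{id}$, and put $h_\tau=\Psi_\tau^*\tilde h_\tau$. Then (i) and (ii) hold.

At corresponding points, the eigenvalues of $A_\tau$ are
$$\mu_1=\dot\Theta/\Theta-c+c\zeta,\qquad\mu_2=\dot\Theta/\Theta+(\partial_\tau+cY\partial_s)\log P_\tau .$$
By (4), $\mu_2$ is a convex combination of
$$\mu_p=\dot\Theta/\Theta+\partial_\tau\log p_\tau+cYp_\tau'/p_\tau,\qquad\mu_q=\dot\Theta/\Theta-\Lambda+cYq'/q .$$
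Since $Yq'/q$ is bounded, $\mu_q\to-\infty$ uniformly as $\Lambda\to\infty$. For $\tau\le\frac14$ we have $\mu_1=\mu_p=\dot\Theta/\Theta<0$. At the poles, $\mu_1=\mu_p=\dot\Theta/\Theta-c<0$ for every $\tau$. Hence both are negative within some distance $s_0<w$ of the poles, with $s_0$ independent of $\Lambda$. On the remaining set, (6) gives $\mu_2=\mu_q$. So for large $\Lambda$ we have everywhere
$$\mu_2<0,\qquad\mu_1+\mu_2<0,\qquad\mu_1\le c\zeta.$$
This proves (iii) with $B_\tau=(c\zeta)\circ\Psi_\tau$.

Finally, let $v_\tau=\tilde v_\tau\circ\Psi_\tau$, where $\tilde v_\tau(0)=0$ and
$$\tilde v_\tau'(s)=-c\,\Theta^2\,\frac{1-\chi(4s)}{q(s)}\int_0^s\zeta q .$$
We have $\int_0^1\zeta q\le C\sqrt w$, and $1/q$ is integrable, so $|v_\tau|\le C\sqrt w$. Since (6) holds on the support of $\tilde v_\tau'$,
$$\Delta_{\tilde h_\tau}\tilde v_\tau=-\frac{(q\tilde v_\tau')'}{\Theta^2q}=c\zeta-\frac{4c\chi'(4s)}{q}\int_0^1\zeta q\ \ge\ c\zeta-C\sqrt w.$$
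This proves (iv). ∎

We now run through this family slowly as the radius of a cone grows. Such cones are familiar from the construction of metrics with nonnegative Ricci curvature, see [Pe, CN].

Given $r_1>0$ and a small $\eta>0$, put $x=\log r$, $x_1=\log r_1-5$ and $x_0=x_1-1/\eta$. Let $\tau(x)$ increase from $0$ to $1$ with
$$\tau'(x)=\eta\big(\chi(x-x_0)-\chi(x-x_1)\big),$$
and consider the metric $\bar g:=dr^2+r^2h_{\tau(\log r)}$ on $(0,\infty)\times\Sigma$. In the next statement $C=C(m_0,m_1,\Theta_1)$, whereas constants in $O(\cdot)$ may depend on everything except $\eta$.

**Proposition 2.3.** *For small $\eta$ we have $\operatorname{Ric}(\bar g)\ge-1$, and the two tangential eigenvalues of $r\nabla^2r$ are $1+O(\eta)$. Moreover,*
$$\kappa_-(\bar g)\le\mathcal V:=\sum_{j\in J}\big(V_j+\epsilon_j\ell_j^{-2}1_{\{r\le\ell_j\}}\big),\qquad|J|\le2/\eta,\quad\sum_j\epsilon_j=O(\eta),$$
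*with $\epsilon_j\ge0$ and $\ell_j<r_1$. Here $V_j$ is smooth and supported in $\{e^{-2}\ell_j\le r\le\ell_j\}$, and there is a smooth $u_j$, supported in the same annulus, such that on this annulus*
$$0\le V_j\le\frac{C\eta}{w\ell_j^2},\qquad V_j\le\Delta u_j+\frac{C\eta\sqrt w}{\ell_j^2},\qquad|u_j|+|r\partial_ru_j|\le C\eta\sqrt w.\tag{7}$$

*Proof.* The level sets of $r$ have shape operator $r^{-1}(1+\tau'A_\tau)$. Split $\Lambda^2$ into the tangential line and the two-dimensional radial part. By the Gauss, Codazzi and Riccati equations, $r^2$ times the curvature operator is
$$\begin{pmatrix}\sec(h_\tau)-1+O(\tau')&O(\tau')\\O(\tau')&-(\tau'+\tau'')A_\tau+O(\tau'^2)\end{pmatrix}\ \ge\ \begin{pmatrix}c_0&0\\0&-(\tau'+\tau'')A_\tau-O(\tau'^2)\end{pmatrix}.$$
Here $c_0>0$ is independent of $\eta$; we used Proposition 2.2(ii) and Cauchy–Schwarz.

In dimension three, the Ricci curvature is at least the sum of the two lowest eigenvalues of the curvature operator. Hence, for small $\eta$,
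$$r^2\operatorname{Ric}\ge-(\tau'+\tau'')\operatorname{tr}A_\tau-O(\tau'^2).$$
As $\operatorname{tr}A_\tau<0$, this is nonnegative where $\tau''\ge0$. Where $\tau''<0$ we have $r\ge e^{-4}r_1$, so $\operatorname{Ric}\ge-O(\eta)$ there. The matrix inequality also gives
$$r^2\kappa_-\le\tau'B_\tau+O(\tau'^2+|\tau''|).$$

Consider the partition of unity $\chi_j(x)=\chi(x-j)-\chi(x-j-1)$, $j\in\mathbb Z$. Let $J$ consist of those $j$ with $\chi_j\tau'\not\equiv0$, and put
$$\ell_j=e^{j+3},\qquad V_j=\eta r^{-2}\chi_jB_\tau,\qquad u_j=\eta\chi_jv_\tau .$$
We may take $\epsilon_j=O(\eta^2)$, except for the boundedly many $j$ with $\chi_j\tau''\not\equiv0$, for which $\epsilon_j=O(\eta)$. Finally,
$$r^2\Delta=\Delta_{h_\tau}-\partial_x^2-(1+\tau'\operatorname{tr}A_\tau)\partial_x,$$
and $|\partial_x^ku_j|\le C\eta\sqrt w+O(\eta^2)$ for $k\le2$. So (7) follows from Proposition 2.2(iv). ∎

Our last tool passes from an orbit space to the total space. Let $G=S^1$ act isometrically on a closed connected manifold $(M,g)$ with fixed set $Z\ne\emptyset$. Assume that near each component of $Z$ the manifold is $Z\times\mathbb C^2$, with an action as above and
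$$g=e^{-2\phi(r)}(g_Z+g_{\mathbb C^2}),\qquad\phi(0)=0.$$
Let $(X,g_X)$ be the Riemannian orbifold $(M\setminus Z)/G$. If an invariant metric has quotient $g_X$ and the generator of $G$ has length $a$, then on invariant functions
$$\Delta=\Delta_X-\langle\nabla\log a,\nabla\,\cdot\,\rangle.\tag{8}$$

**Proposition 2.4.** *Assume that $\operatorname{Ric}(g_X)>0$, and that at the points of $Z$*
$$\operatorname{Ric}(v,v)-\mu\operatorname{Rm}(v,U,U,v)>0\tag{9}$$
*for all $v\ne0$, all unit vectors $U\perp Z$ and all $\mu\in[0,1]$. Then there are $r_2>0$ and invariant metrics $g^\sigma$ with quotient $g_X$ and generator of length $a_\sigma=O(\sigma)$ such that:*

*(i) $\operatorname{Ric}(g^\sigma)>0$ for small $\sigma>0$;*

*(ii) $\kappa_-(g^\sigma)\le\kappa_-(g)$ and $0\le r\partial_r\log a_\sigma\le2$ for $0<r\le r_2$;*

*(iii) $\kappa_-(g^\sigma)\le\kappa_-(g_X)+o(1)$ and $\nabla\log a_\sigma\to0$ as $\sigma\to0$, uniformly on compact subsets of $M\setminus Z$.*

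*Remark 2.5.* We use Cheeger's deformation [Ch] with a variable parameter. Searle and Wilhelm [SW] lift positive Ricci curvature by combining that deformation with a conformal change along the singular strata, as we do in Section 3. Their theorem requires principal orbits with finite fundamental group. For circle orbits we vary the orbit length, as is done for principal bundles in [GPT].

*Proof of Proposition 2.4.* Let $Q$ generate $G$, and put $\xi=g(Q,\cdot)$ and $a=|Q|$. Let $\psi$ be an invariant function vanishing near $Z$, to be chosen below, and let $\varphi=\sigma e^{-\sigma^2\psi}$. Define $g^\sigma$ as the quotient of $(M\times S^1,g+\varphi^2d\vartheta^2)$ by the free action generated by $Q-\partial_\vartheta$. Then $a_\sigma^{-2}=a^{-2}+\varphi^{-2}$, which gives the assertions on $a_\sigma$. Where $\psi=0$ the metric upstairs is a product, and O'Neill's formula completes the proof of (ii).

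The horizontal vectors are $\hat v=v+\varphi^{-2}\xi(v)\partial_\vartheta$, $v\in TM$. For $e\perp Q$, O'Neill's formula reads
$$\operatorname{Rm}^\sigma(\hat v,e,e,\hat v)=\operatorname{Rm}(v,e,e,v)-\frac{\xi(v)^2\,\nabla^2\varphi(e,e)}{\varphi^3}+\frac34\,\frac{\big(d\xi(v,e)+2\xi(v)\,d\log\varphi(e)\big)^2}{a^2+\varphi^2}.$$
As $\sigma\to0$, this converges locally uniformly on $M\setminus Z$ to
$$\operatorname{Rm}(v,e,e,v)+\xi(v)^2\,\nabla^2\psi(e,e)+\frac3{4a^2}d\xi(v,e)^2 .$$
For $v\perp Q$ the limit is the curvature of $X$. Every plane has an orthonormal basis $\hat v,e$ with $e\perp Q$, and then $|v|\le1$ and $|\xi(v)|\le\varphi$. This proves (iii).

Let $(e_i)$ be an orthonormal basis of $Q^\perp$. It is completed to a horizontal orthonormal basis by $\hat v_0$, where $v_0$ is a multiple of $Q$ with $|v_0|\le\min\{1,\varphi/a\}$. The contribution of $\hat v_0$ vanishes in the limit, so
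$$\operatorname{Ric}^\sigma(\hat v,\hat v)\to S(v)-\xi(v)^2\Delta_X\psi,\qquad S(v):=\sum_i\Big(\operatorname{Rm}(v,e_i,e_i,v)+\frac3{4a^2}d\xi(v,e_i)^2\Big).\tag{10}$$
By continuity, the left side of (9) is at least $c_0|v|^2$ on some tube $\{r\le r_0\}$, for unit $U$ tangent to $\mathbb C^2$. Where $\psi$ vanishes in this tube, O'Neill's formula therefore gives $\operatorname{Ric}^\sigma(\hat v,\hat v)\ge c_0|v|^2$ for every $\sigma$, including on $Z$ by continuity. It remains to choose $\psi$ so that the limit in (10) is positive definite.

Take $e_1$ radial. Since $d\xi(\partial_r,v)=2\xi(v)\,\partial_r\log a$ and $a$ is comparable to $r$, we get, after decreasing $r_0$ and $c_0$,
$$S(v)\ge c_0|v|^2+c_0r^{-4}\xi(v)^2\qquad(0<r\le r_0).$$
On $Q^\perp$ we have $S=\operatorname{Ric}(g_X)>0$. So $S+L_0\xi^2>0$ on $\{r\ge r_0\}$ for some constant $L_0$. Thus it suffices to arrange
$$-\Delta_X\psi\ge L_0\ \text{ for }r\ge r_0,\qquad-\Delta_X\psi\ge-c_0r^{-4}\ \text{ for }r\le r_0.$$

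We may assume that $-\Delta_Xr^{-3/2}=(\frac34+o(1))r^{-7/2}$ is positive for $r\le r_0$. Solve $-\Delta_X\psi_0=1$ on the compact orbifold $\{r\ge r_0/2\}$ with Dirichlet conditions. On $\{r_0/2\le r\le r_0\}$, take a regularized maximum of $\psi_0$ and a large multiple of $r^{-3/2}-(3r_0/4)^{-3/2}$. This joins the two functions to a function $\psi_1$ on $X$ with $-\Delta_X\psi_1>0$, equal to $\psi_0$ for $r\ge r_0$.

Put $\psi=L_0\chi(r/r_2)\psi_1$. The cutoff produces an error $O(r_2^{-7/2})$ on $\{r_2\le r\le2r_2\}$. For small $r_2$ this is less than $c_0r^{-4}$. ∎

## 3 Large Betti numbers under the Kato condition

We first describe the manifolds. Let $n\ge4$ and $N=n-1$. Rotation of the last coordinate of $S^N\subset\mathbb R^{n-2}\times\mathbb C$ has as its orbit space a hemisphere $\Omega$, with boundary $S^{n-3}$. Let $Z\subset S^{n-3}$ be a nonempty closed hypersurface, possibly disconnected. It cuts $\partial\Omega$ into closed faces $F_i$.

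Label each face by a primitive vector $\nu_i\in\mathbb Z^2$, so that the labels on the two sides of each component of $Z$ form a basis of $\mathbb Z^2$. Define
$$M(Z,\nu):=(\Omega\times T^2)/\!\sim,$$
where over $F_i$ we divide by the circle in direction $\nu_i$. This is a closed $n$-manifold with its standard smooth structure. It is simply connected: $\pi_1(T^2)$ surjects onto its fundamental group, and every $\nu_i$ is killed.

Let $r$ be the round distance from $Z$, and let $\pi s\in[0,\pi]$ be the angle in the normal half-plane of $Z$ in $\Omega$. Near a component of $Z$ with adjacent labels $\nu_0,\nu_1$, write the points of $T^2$ as $\vartheta_0\nu_0+\vartheta_1\nu_1$. Then (5) provides a chart in $Z\times\mathbb C^2$.

**Theorem 3.1.** *For every $\varepsilon>0$, the manifold $M=M(Z,\nu)$ carries a smooth metric with*
$$\operatorname{Ric}>0,\qquad\operatorname{diam}M\le\varepsilon,\qquad\int_0^1\|e^{-t\Delta}\kappa_-\|_\infty\,dt\le\varepsilon.$$

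*Proof.* Choose a primitive character $\theta$ of $T^2$ that is nonzero on every $\nu_i$. Change the signs of the labels so that $m_i:=\theta(\nu_i)>0$. The circle $G=\ker\theta$ has fixed set $Z$ and acts near it as in Section 2. The orbifold $X=(M\setminus Z)/G$ is $S^N\setminus Z$, with rotation angle $\theta$ and isotropy $\mathbb Z_{m_i}$ along $F_i$.

We choose small parameters in the order $R,\gamma,w,\delta,\eta,\sigma$, where $R$ depends only on $Z$. Constants $C$ depend only on $(Z,\nu)$, while $C_\gamma$ may also depend on $\gamma$. Put
$$\beta:=1-\frac1{8N},\qquad\lambda:=\gamma^{(1-\beta)/2},\qquad W:=(r^2+\gamma^2)^{\beta/2-1}.$$
Note that $\gamma/(r^2+\gamma^2)\le\lambda^2W$.

**Step 1: a blunt cone along $Z$.** A related device is used in [HNW]. In Fermi coordinates on $\{r\le3R\}$, the round metric is
$$g_0=g_Z+E+dr^2+\sin^2r\,g_{S^2},$$
where $E$ is a smooth tensor in the directions of $Z$ that vanishes at $r=0$. Define
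$$g_1:=g_Z+\chi(r/\gamma)E+dr^2+\varrho(r)^2g_{S^2},$$
$$\varrho:=\big(1-\gamma+\gamma\chi(r/R)\big)\big(r+\chi(r/\gamma)(\sin r-r)\big),$$
and extend it by $g_0$ outside the tube.

For $r\ge\gamma$ and $k\le2$ we have $|\nabla^k(g_1-g_0)|\le C\gamma r^{-k}$. For $r\le\gamma$, the metric $g_1$ is the product of $Z$ with the nonnegatively curved cone $dr^2+(1-\gamma)^2r^2g_{S^2}$. Hence
$$\kappa(g_1)\ge\underline\kappa:=1-C\lambda^2W .$$
The metric is a warped product $g_1=g_\Omega+f^2d\theta^2$, with $f=\varrho\sin\pi s$ in the tube. The last inequality is equivalent to the two inequalities $\kappa(g_\Omega)\ge\underline\kappa$ and $\nabla^2f\le-\underline\kappa f g_\Omega$.

**Step 2: thinning.** For $r\le\gamma$, $(\Omega,g_\Omega)$ is the product of $Z$ with a flat sector of angle $\Theta_1:=(1-\gamma)\pi$. The function $r\cos(\Theta_1(s-\frac12))$ is linear and positive on this sector. Put
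$$y_0:=\tfrac\gamma4\cos\tfrac{\Theta_1}2,\qquad y:=H\big(r\cos(\Theta_1(s-\tfrac12)),\,y_0\big),$$
and extend $y$ by $y_0$ for $r\ge\gamma/2$. Then $\nabla^2y\le0$ and $0\le r\partial_r\log y\le1$.

Let $m$ assign to a point of $\Omega$ the number $m_i$ of a nearest face, and define
$$\tilde f:=H\big(f/m,\ \delta\sqrt{fy}\big),\qquad g_2:=g_\Omega+\tilde f^2d\theta^2 .$$
The ratio $f/y$ is bounded away from zero on the discontinuities of $m$, so $\tilde f$ is smooth for small $\delta$. Near $F_i\setminus Z$ it equals $f/m_i$. Thus $g_2$ is a smooth orbifold metric on $X$.

By (4), there is a function $\mu$ with values in $[\frac12,1]$ such that
$$d\log\tilde f=\mu\,d\log f+(1-\mu)\,d\log y,\qquad\nabla^2\tilde f\le-\mu\underline\kappa\tilde f g_\Omega.\tag{11}$$
Hence $\kappa(g_2)\ge\frac12-C\lambda^2W$. For $r\le r_1:=y_0/2$ we have exactly $g_2=g_Z+dr^2+r^2h_{\rm out}$.

**Step 3: sharpening.** Along each component of $Z$, replace the factor $dr^2+r^2h_{\rm out}$ on $\{r\le r_1\}$ by the metric $\bar g$ of Proposition 2.3. Call the result $g_3$. We extend the functions of that proposition by zero and let $\mathcal V$ denote the sum over all components. As $\lambda^2W\ge1/(2\gamma)$ for $r\le\gamma$, we obtain
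$$\operatorname{Ric}(g_3)\ge1-C\lambda^2W,\qquad\kappa_-(g_3)\le\mathcal V+C\lambda^2W.\tag{12}$$

We change the chart $Z\times\mathbb C^2$ by the map $\Psi$ of Proposition 2.2(i). Since $\Psi$ is equivariantly isotopic to the identity of $S^3$, this does not alter the equivariant diffeomorphism type of $M$. Near $Z$, the metric $g_3$ is now the quotient of $g_Z+g_{\mathbb C^2}$.

We also need the Hessian of $r$ on $\{r\le3R\}$. In the directions of $Z$, the eigenvalues of $r\nabla^2r$ are bounded by $r$ times a constant depending only on $Z$. For $r\ge r_1$, the other two tangential eigenvalues are $r\varrho'/\varrho$ and $r\partial_r\log\tilde f$. The first is close to $1$ for small $R$ and $\gamma$, and the second is controlled by (11). For $r\le r_1$ both are $1+O(\eta)$. So we may assume that
$$-\tfrac1{8N}\,g_3\le r\nabla^2r\le2g_3,\qquad\operatorname{tr}(r\nabla^2r)\ge\tfrac43\qquad(0<r\le3R).\tag{13}$$

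**Step 4: a conformal change.** Let $\Phi(0)=0$ and $\Phi'(r)=(1-\chi(r/R))\,rW$. Then $0\le\Phi\le C$, and $-\frac1{8N}W\le\Phi''\le W$ for $r\le R$. By (13), on all of $X$,
$$(N-2)\nabla^2\Phi-(\Delta\Phi)g_3\ge(W-C)g_3,\qquad|\nabla^2\Phi|+|\nabla\Phi|^2\le CW .$$
Put $g_X:=e^{-2\lambda\Phi}g_3$. For small $\gamma$, the conformal transformation rules and (12) give
$$\operatorname{Ric}(g_X)\ge\big(1-C\lambda+(\lambda-C\lambda^2)W\big)g_3>0,\qquad\kappa_-(g_X)\le2\mathcal V+C\lambda W,\tag{14}$$
$$\Delta_X=e^{2\lambda\Phi}\big(\Delta_{g_3}+\lambda(N-2)\Phi'\partial_r\big).$$
Since $\Phi'\le1/r$, the estimates (7) remain valid for $\Delta_X$, with a constant $C_\gamma$.

In the tube, the distance from $Z$ is $d=\int_0^re^{-\lambda\Phi}\le r$. The function $-d\,\Delta_Xd$ differs from the trace in (13) by at most $C\lambda$. Moreover $\operatorname{diam}X\le C$, because $g_X\le g_0$ on the connected set $\{r\ge2R\}$ and every point is joined to this set by a radial segment.

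**Step 5: lifting.** Take an invariant metric on $M$ that equals $e^{-2\lambda\Phi}(g_Z+g_{\mathbb C^2})$ near $Z$. Replace it by $g_X$ on the orthogonal complement of the orbits. This changes nothing near $Z$ and gives a smooth invariant metric $g$ with quotient $g_X$.

Let $\Pi$ be the projection onto $\mathbb C^2$. At a point of $Z$, the conformal factor raises the curvature of a plane by $\lambda\gamma^{\beta-2}$ times the trace of $\Pi$ on that plane. This trace is nonnegative, and it is at least $1$ if the plane meets $\mathbb C^2$ nontrivially. There are three orthonormal vectors in $\mathbb C^2\cap U^\perp$, and $\lambda\gamma^{\beta-2}\ge1/\gamma$. So the left side of (9) is at least $(2/\gamma-C)|v|^2>0$. Also $\kappa_-(g)\le C\le\lambda W$ near $Z$.

Now apply Proposition 2.4 and take $\sigma$ small. The metric $g^\sigma$ has $\operatorname{Ric}>0$, diameter at most $C$, and
$$\kappa_-(g^\sigma)\le2\mathcal V+C\lambda W .$$
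By (8) and (13), it satisfies the hypotheses of Proposition 2.1. By (8), the estimates (7) persist, as they concern finitely many functions with compact support in $M\setminus Z$.

Proposition 2.1(ii), applied to $V_j/(C_\gamma\eta)$ and $u_j/(C_\gamma\eta)$, gives $k_1(V_j)\le C_\gamma\eta w^{1/8}$. There are at most $C/\eta$ such terms. Further,
$$W\le C+C\sum_{k\ge0}2^{-k\beta}I_{2^{-k}},$$
so $k_1(W)\le C$ by Proposition 2.1(i), which also handles the terms containing $\epsilon_j$. Altogether,
$$k_1\big(\kappa_-(g^\sigma)\big)\le C\lambda+C_\gamma w^{1/8}+O(\eta).$$
Given the order of the parameters, the right side can be made arbitrarily small while the diameter stays below $C$.

Finally, $k_T\le Tk_1$ for $T\ge1$, because the integrand is nonincreasing. Hence $T^{-1}g^\sigma$ has diameter at most $CT^{-1/2}$ and Kato constant $k_1$ at most $Tk_1(\kappa_-(g^\sigma))$. Choosing first $T$ and then $g^\sigma$ proves the theorem. ∎

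The hypersurface $Z$ is arbitrary, and this gives the topological statement of the introduction.

**Corollary 3.2.** *Let $n\ge4$ and let $K\subset\mathbb R^{n-3}$ be a nonempty compact polyhedron. There is a closed simply connected $n$-manifold that retracts onto the double suspension $S^1*K$ and carries metrics satisfying (1) for every $\varepsilon>0$. In particular, $b_2,\dots,b_{n-2}$ can simultaneously be made arbitrarily large, over every field.*

*Proof.* Let $D\subset\mathbb R^{n-3}\subset\partial\Omega$ be a compact neighbourhood of $K$ with smooth boundary that retracts onto $K$. Put $Z=\partial D$. Label the faces in $D$ by $(1,0)$ and all others by $(0,1)$.

Regard $\Omega$ as the cone over its boundary, and let $\widehat D\subset\Omega$ be the cone over $D$. The image of $\widehat D\times S^1\times\{1\}$ in $M(Z,\nu)$ is the join $S^1*D$. Being a contractible compact polyhedron, $\widehat D$ is an absolute retract, so there is a retraction $\mathfrak r:\Omega\to\widehat D$. The map $(z,t_1,t_2)\mapsto(\mathfrak r(z),t_1,1)$ respects the identifications and retracts $M(Z,\nu)$ onto $S^1*D$. The latter retracts onto $S^1*K$.

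Thus $\widetilde H_{p-2}(K)$ is a direct summand of $H_p(M)$. For the last claim, let $K$ be a disjoint union of many copies of $S^0,\dots,S^{n-4}$. ∎

We return to the quantities that control the first Betti number in [HRS]: ultracontractivity norms and Hilbert–Schmidt norms of semigroup differences. For the scalar Schrödinger operators built from $\kappa$, these cannot distinguish our manifolds from a point.

**Corollary 3.3.** *Fix $\alpha,t>0$ and put $\mathcal H:=\Delta-\alpha\kappa_-$. For the metrics of Theorem 3.1, as $\varepsilon\to0$,*
$$\operatorname{Vol}(M)\,\|e^{-t\mathcal H}\|_{2,\infty}^2\to1,\qquad\operatorname{tr}e^{-t\mathcal H}\to1,\qquad\|e^{-t\mathcal H}-e^{-t\Delta}\|_{\rm HS}\to0 .$$
*In particular, (2) fails for $2\le p\le n-2$ and every choice of $C(n),\alpha(n),t>0$.*

*Proof.* Let $p_t$ be the heat kernel. The Harnack inequality of [LY] gives
$$p_t(x,y)\le(1+\varepsilon/t)^{n/2}e^{\varepsilon/4}\,p_{t+\varepsilon}(x,z).$$
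Averaging over $z$, we find $\operatorname{Vol}(M)\sup p_t\le1+o(1)$.

Khasminskii's lemma (see [Si, RS]) states that $e^{-t(\Delta-V)}1\le(1-k_t(V))^{-1}$ if $V\ge0$ and $k_t(V)<1$. By Cauchy–Schwarz in the Feynman–Kac formula,
$$|e^{-t\mathcal H}f|^2\le\big(e^{-t(\Delta-2\alpha\kappa_-)}1\big)\,e^{-t\Delta}|f|^2\le(1+o(1))\operatorname{Vol}(M)^{-1}\|f\|_2^2 .$$
The kernel of $e^{-t\mathcal H}$ dominates $p_t$. Hence
$$1\le\|e^{-t\Delta}\|_{\rm HS}^2\le\|e^{-t\mathcal H}\|_{\rm HS}^2\le\operatorname{Vol}(M)\|e^{-t\mathcal H}\|_{2,\infty}^2\le1+o(1),$$
$$\|e^{-t\mathcal H}-e^{-t\Delta}\|_{\rm HS}^2\le\|e^{-t\mathcal H}\|_{\rm HS}^2-\|e^{-t\Delta}\|_{\rm HS}^2.$$
The three limits follow, the second by using $t/2$ in place of $t$. Since $\Delta+\alpha\kappa\ge\mathcal H$, Corollary 3.2 contradicts (2). ∎

*Remark 3.4.* A sequence of metrics satisfying (1) with $\varepsilon\to0$ obeys a uniform Kato bound: $k_T(\kappa_-)\to0$ as $T\to0$, uniformly along the sequence. Our proof gives no rate for this convergence, and the metrics collapse. We make no claim about the strong Kato bounds considered in [CMT], nor about noncollapsed families.

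We end with some manifolds covered by the theorem.

**Example 3.5.** The following carry metrics satisfying (1) for every $\varepsilon>0$.

(i) All connected sums of copies of $S^2\times S^2$, $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$. They admit effective $T^2$-actions, and by [OR] they are of the form $M(Z,\nu)$ with $Z$ a finite subset of the circle.

(ii) Products of these with spheres of dimension at least two, since a small round factor changes neither $\kappa_-$ nor $k_1(\kappa_-)$.

(iii) For every finite simplicial complex $K$ of dimension $k$, a manifold of dimension $2k+4$ that retracts onto $S^1*K$, since $K$ embeds in $\mathbb R^{2k+1}$.

## References

[Be] P. Bérard, From vanishing theorems to estimating theorems: the Bochner technique revisited, *Bull. Amer. Math. Soc.* 19 (1988).

[BM] Ya. Bazaikin, I. Matvienko, On four-dimensional $T^2$-manifolds of positive Ricci curvature, *Siberian Math. J.* 48 (2007).

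[Ca] G. Carron, Geometric inequalities for manifolds with Ricci curvature in the Kato class, arXiv:1612.03027.

[Ch] J. Cheeger, Some examples of manifolds of nonnegative curvature, *J. Differential Geom.* 8 (1973).

[CMT] G. Carron, I. Mondello, D. Tewodrose, Kato meets Bakry–Émery, arXiv:2305.07428.

[CN] T. Colding, A. Naber, Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications, *Geom. Funct. Anal.* 23 (2013).

[Ga] S. Gallot, Isoperimetric inequalities based on integral norms of Ricci curvature, *Astérisque* 157–158 (1988).

[GPT] P. Gilkey, J. Park, W. Tuschmann, Invariant metrics of positive Ricci curvature on principal bundles, *Math. Z.* 227 (1998).

[Gr] M. Gromov, Curvature, diameter and Betti numbers, *Comment. Math. Helv.* 56 (1981).

[HNW] E. Hupp, A. Naber, K.-H. Wang, Lower Ricci curvature and nonexistence of manifold structure, *Geom. Topol.* 29 (2025).

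[HRS] M. Hansmann, C. Rose, P. Stollmann, Bounds on the first Betti number – an approach via Schatten norm estimates on semigroup differences, arXiv preprint (2018).

[LY] P. Li, S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* 156 (1986).

[OR] P. Orlik, F. Raymond, Actions of the torus on 4-manifolds I, *Trans. Amer. Math. Soc.* 152 (1970).

[Pe] G. Perelman, Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers, in *Comparison Geometry*, MSRI Publ. 30 (1997).

[PSW] P. Petersen, S. Shteingold, G. Wei, Comparison geometry with integral curvature bounds, *Geom. Funct. Anal.* 7 (1997).

[Ro] C. Rose, Li–Yau gradient estimate for compact manifolds with negative part of Ricci curvature in the Kato class, arXiv:1608.04221.

[RS] C. Rose, P. Stollmann, Manifolds with Ricci curvature in the Kato class: heat kernel bounds and applications, arXiv:1804.04094.

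[Si] B. Simon, Schrödinger semigroups, *Bull. Amer. Math. Soc.* 7 (1982).

[SW] C. Searle, F. Wilhelm, How to lift positive Ricci curvature, *Geom. Topol.* 19 (2015).

[SY] J.-P. Sha, D. Yang, Positive Ricci curvature on the connected sums of $S^n\times S^m$, *J. Differential Geom.* 33 (1991).
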